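\documentclass{amsart}
\usepackage{amssymb,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\err}{\mathbf{err}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thrm}[lem]{Theorem}
\newtheorem{propn}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rk}[lem]{Remark}
\numberwithin{equation}{section}

\title{Long time behavior of the mKdV by variation of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Harrop-Griffiths on decay and modified scattering for the modified Korteweg--de Vries equation with small data in $H^{1,1}$, with all of its $L^2$ and $L^\infty$ error bounds in space and in frequency. At each time we treat the solution as a solution of a forced Airy equation and apply variation of parameters. Two exact identities for the resulting amplitude replace the frequency decompositions and oscillatory integral estimates of earlier proofs. We also show that the Sobolev bound for the asymptotic profile has to be read on each half-line, because the profile can jump at the origin.
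\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the mKdV equation
\begin{equation}\label{mKdV}
u_t+\tfrac13u_{xxx}=\sigma(u^3)_x,\qquad u(0)=u_0,
\end{equation}
where $\sigma=\pm1$ and the real-valued data are small in $H^{1,1}=\{u_0\in H^1:xu_0\in L^2\}$.

The long time asymptotics can be found by inverse scattering \cite{DZ93,CL}. The first proofs that do not use integrability are due to Hayashi and Naumkin \cite{HN99,HN01}. Their work, like that of Germain, Pusateri and Rousset \cite{GPR} and of Correia, C\^ote and Vega \cite{CCV}, controls the Fourier transform of the solution. This requires uniform stationary phase estimates, both for the linear flow and for a trilinear oscillatory integral. The factorization technique of \cite{HN16}, used recently in \cite{Seg}, recasts these as bounds for a family of oscillatory integral operators. (A later paper \cite{HNs} on the same problem was not available to us, and we make no comparison with it.)

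Harrop-Griffiths \cite{HG} treated data in $H^{1,1}$ and obtained error bounds in both $L^2$ and $L^\infty$, using the wave packet method of Ifrim and Tataru \cite{IT}. That proof splits each Littlewood--Paley piece of the solution into hyperbolic and elliptic parts, and analyzes the wave packets on both sides of the Fourier transform. Our aim is to prove the main theorem of \cite{HG} by ordinary differential equation arguments.

Let $S(t)=e^{-\frac13t\partial_x^3}$. Linear waves of frequency $\pm\xi$ travel along the ray $x=-t\xi^2$. A localized linear solution therefore decays for $x\gg t^{\frac13}$, is self-similar for $|x|\lesssim t^{\frac13}$, and for $x\ll-t^{\frac13}$ oscillates with phase
\[
\phi=-\tfrac23t^{-\frac12}|x|^{\frac32}+\tfrac\pi4.
\]
The nonlinearity changes the self-similar profile and adds a logarithmic term to the phase. We write
\[
y=t^{-\frac13}x,\qquad \kappa=\frac{3\sigma}{4\pi}.
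\]

\begin{thrm}\label{thm:main}
There are $\epsilon_0,C>0$ with the following property. If $0<\epsilon\le\epsilon_0$ and $\|u_0\|_{H^{1,1}}\le\epsilon$, then \eqref{mKdV} has exactly one global solution with $S(-t)u\in C(\R;H^{1,1})$. For $t\ge1$ it obeys
\begin{equation}\label{decay}
|u|\lesssim\epsilon t^{-\frac13}\langle y\rangle^{-\frac14},\qquad |u_x|\lesssim\epsilon t^{-\frac23}\langle y\rangle^{\frac14},
\end{equation}
and has the following asymptotics.

\emph{Decaying region.} We have
\begin{equation}\label{right}
\|t^{\frac13}y^{\frac34}u\|_{L^\infty_x(x>0)}+\|t^{\frac16}yu\|_{L^2_x(x>0)}\lesssim\epsilon.
\end{equation}

\emph{Self-similar region.} The Painlev\'e II equation
\begin{equation}\label{PII}
yQ-Q_{yy}+3\sigma Q^3=0
\end{equation}
has a solution $|Q|\lesssim\epsilon$ such that, on $\Omega^0_\rho=\{x:|y|\lesssim t^{2\rho}\}$ with $0\le\rho\le\frac13(\frac16-C\epsilon^2)$,
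\begin{equation}\label{selfsim}
\|u-t^{-\frac13}Q(y)\|_{L^\infty_x(\Omega^0_\rho)}\lesssim\epsilon t^{-\frac12(\frac56-C\epsilon^2)},\qquad
\|u-t^{-\frac13}Q(y)\|_{L^2_x(\Omega^0_\rho)}\lesssim\epsilon t^{-\frac23(\frac5{12}-C\epsilon^2)}.
\end{equation}

\emph{Oscillatory region.} There is a unique function $W$, with $W(-\xi)=\overline{W(\xi)}$ and
\begin{equation}\label{Wbound}
\|W\|_{H^{1-C\epsilon^2,1}(0,\infty)}+\|W\|_{L^\infty}\lesssim\epsilon,
\end{equation}
such that for $x=-t\xi^2$, $\xi>0$,
\begin{equation}\label{osc}
\begin{gathered}
u(t,x)=\pi^{-\frac12}t^{-\frac13}|y|^{-\frac14}\Re\Big(e^{i\phi+i\kappa|W(\xi)|^2\log(t\xi^3)}W(\xi)\Big)+\err_x,\\
\|t^{\frac13}|y|^{\frac38}\err_x\|_{L^\infty_x(x<0)}+\|t^{\frac16}|y|^{\frac14}\err_x\|_{L^2_x(x<0)}\lesssim\epsilon.
\end{gathered}
\end{equation}
The same function describes the Fourier transform:
\begin{equation}\label{freq}
\begin{gathered}
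\hat u(t,\xi)=e^{\frac13it\xi^3+i\kappa|W(\xi)|^2\log(t\xi^3)}W(\xi)+\err_\xi,\\
\|(t^{\frac13}\xi)^{\frac14}\err_\xi\|_{L^\infty_\xi(\xi>0)}+\|t^{\frac16}(t^{\frac13}\xi)^{\frac12}\err_\xi\|_{L^2_\xi(\xi>0)}\lesssim\epsilon.
\end{gathered}
\end{equation}
\end{thrm}

\begin{rk}
This is \cite[Theorem 1.1]{HG}, where \eqref{right}, \eqref{osc} and \eqref{freq} are stated on subsets of our half-lines. One point needs care. In \cite{HG} the function $W$ is estimated for $\xi>0$ and then extended by symmetry, and \eqref{Wbound} is stated without a domain. If it is read on the whole line it forces $W(0^+)$ to be real, and \emph{this is false in general}. In Appendix \ref{app} we give counterexamples and show that the jump at $0$ is the only obstruction. In particular the whole-line bound holds whenever $W(0^+)$ is real.
\end{rk}

\begin{rk}
The symmetry $u(t,x)\mapsto u(-t,-x)$ reduces everything to $t\ge0$. We do not discuss the second result of \cite{HG}, on asymptotic completeness.
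\end{rk}

We now describe the proof. As in \cite{HN98,HN99,HN01,HG}, it starts from the function
\begin{equation}\label{vdef}
v=L_tu+3\sigma tu^3,\qquad L_t=S(t)xS(-t)=x-t\partial_x^2.
\end{equation}
The derivative $v_x=(3t\partial_t+x\partial_x+1)u$ generates the scaling symmetry, so it solves the linearized equation. Integrating that equation in $x$ gives
\begin{equation}\label{veq}
v_t+\tfrac13v_{xxx}=3\sigma u^2v_x,\qquad v(0)=xu_0.
\end{equation}
The functions $U(t,y)=t^{\frac13}u(t,x)$ and $V(t,y)=v(t,x)$ satisfy
\begin{equation}\label{system}
yU-U_{yy}=V-3\sigma U^3,\qquad 3tU_t=V_y,
\end{equation}
and the energy estimate for \eqref{veq} makes $V$ decay in $L^2_y$.

We read the first equation in \eqref{system} as a forced Airy equation and write $U=\Re(aA)$, $U_y=\Re(aA')$, where $A=\Ai+i\Bi$. The amplitude $a$ satisfies two exact identities, \eqref{ay} and \eqref{aray} below. The first shows that $a$ varies slowly in $y$. The second shows that along the rays $x=-t\xi^2$ the forcing $V$ enters only as a total $y$-derivative. A local average $\gamma$ of $a$ therefore solves the asymptotic ODE with a pointwise error bound (Lemma \ref{lem:key}). This gives \eqref{decay} and \eqref{osc}. The first identity, applied to $U(t)-U(s)$, gives \eqref{selfsim}. The same lemma with $\sigma=0$ gives \eqref{freq}, so no separate Fourier analysis is needed. Stationary phase is used only once, in its textbook form and with no uniformity, to identify a limit.

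Several ingredients come from earlier work. Reduction to an ODE along rays goes back at least to \cite{LS}. Our $\gamma$ is, after an integration by parts, the pairing of $u$ with a wave packet, and the averaging scale is that of \cite{IT,HG}. Ifrim, Koch and Tataru \cite{IKT} obtain pointwise bounds for the KdV by treating the vector field equation as an ODE in $x$, and the identity \eqref{hyp} appears there. The change of variables in \eqref{system}, and the plan of proving \eqref{Wbound} by interpolation, follow \cite{HG}. The simplification comes from the use of the exact amplitude $a$ and from the deduction of \eqref{freq} from the linear case.

The only result on \eqref{mKdV} that we quote is the classical well-posedness theory.

\begin{thrm}[Kato \cite{Kato}, Kenig--Ponce--Vega \cite{KPV}]\label{thm:wp}
For $u_0\in H^1$ there is a solution $u\in C(\R;H^1)$ of \eqref{mKdV}, and the map $u_0\mapsto u$ is continuous from $H^1$ to $C([-T,T];H^1)$ for every $T$. If $u_0$ is in the Schwartz class $\Sch$, then $u\in C^\infty(\R;\Sch)$.
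\end{thrm}

\section{Notation and definitions}

We use $\hat f(\xi)=\int e^{-ix\xi}f\,dx$ and $\|f\|_{H^{s,1}}^2=\|\langle\xi\rangle^s\hat f\|_{L^2}^2+\|\langle x\rangle f\|_{L^2}^2$. The $H^{s,1}(0,\infty)$ norm of a function is the $H^{s,1}$ norm of its even extension. Implicit constants do not depend on $\epsilon$, $t$ or $u_0$. Besides $y=t^{-\frac13}x$ we use the self-similar frequency $\eta=t^{\frac13}\xi$. On the ray $x=-t\xi^2$ we have $y=-\eta^2$. We note that $(L_tu)(t,x)=(L_1U)(t,y)$, where $L_1=y-\partial_y^2$.

The function $A=\Ai+i\Bi$ has the following classical properties \cite[\S9.2, \S9.7]{DLMF}, in which $\phi=\frac\pi4-\frac23|y|^{\frac32}$:
\begin{gather}
A''=yA,\qquad \Im(\bar AA')=\pi^{-1},\label{airy1}\\
|A|\lesssim\langle y\rangle^{-\frac14},\qquad |A'|\lesssim\langle y\rangle^{\frac14}\qquad(y\le1),\label{airy2}\\
|y|^{\frac14}A=\pi^{-\frac12}e^{i\phi}+O(|y|^{-\frac32})\qquad(y\le-\tfrac12).\label{airy3}
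\end{gather}

For $\eta\ge1$ let $J_\eta=\{y:|y+\eta^2|\le\frac12\eta^{\frac12}\}$, so that $-y\sim\eta^2$ on $J_\eta$. Fix a nonnegative $\chi\in C_0^\infty(-\frac12,\frac12)$ with $\int\chi=1$, and define the averages
\[
[h]_\eta=\int h(-\eta^2+\eta^{\frac12}z)\chi(z)\,dz,\qquad h^*(\eta)=\eta^{-\frac12}\int_{J_\eta}|h|\,dy.
\]
Integration by parts gives
\begin{equation}\label{ibp}
\big|[\partial_y^kh]_\eta\big|\lesssim\eta^{-\frac k2}h^*(\eta),\qquad k=0,1,2.
\end{equation}
We measure errors in the norm
\[
\|f\|_Y=\sup_{\eta\ge1}\eta^{\frac14}|f(\eta)|+\|\eta^{\frac12}f\|_{L^2(1,\infty)}.
\]
It satisfies
\begin{equation}\label{Y}
\|h^*\|_Y\lesssim\|h\|_{L^2},\qquad \|\eta^{-\frac32}\|_Y\lesssim1,\qquad \|f(\lambda\,\cdot)\|_Y\le\lambda^{-\frac14}\|f\|_Y\quad(\lambda\ge1).
\end{equation}
Only the first bound needs comment. By the Cauchy--Schwarz inequality,
\[
h^*(\eta)^2\le\int_{-1/2}^{1/2}|h(-\eta^2+\eta^{\frac12}z)|^2\,dz\le\eta^{-\frac12}\|h\|_{L^2}^2.
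\]
This controls the supremum. For the $L^2$ part, integrate the middle expression against $\eta\,d\eta$ and use $|\partial_\eta(-\eta^2+\eta^{\frac12}z)|\ge\eta$.

Finally, suppose that $\lambda\Gamma'(\lambda)=3i\kappa|\Gamma|^2\Gamma+E$ for $\lambda\ge1$. Then $\lambda(|\Gamma|^2)'=2\Re(\bar\Gamma E)$, and hence
\begin{equation}\label{ode}
\big|\lambda\partial_\lambda|\Gamma|\big|\le|E|,\qquad
\Big|\lambda\partial_\lambda\big(\Gamma e^{-i\kappa|\Gamma|^2\log\lambda^3}\big)\Big|\le\big(1+6|\kappa||\Gamma|^2\log\lambda\big)|E|.
\end{equation}

\section{Modified scattering}

Until \S\ref{sec:limit} we assume that $u_0\in\Sch$, which justifies all computations.

\subsection{Energy estimates}

\begin{lem}\label{lem:fixed}
For real $w\in\Sch$ and $t>0$,
\begin{gather}
\int_0^\infty\big(t^2w_{xx}^2+2txw_x^2+x^2w^2\big)\,dx=\int_0^\infty(L_tw)^2\,dx+tw(0)^2,\label{ell}\\
\sup_x\big(tw_x^2+|x|w^2\big)\lesssim(1+t)\|w\|_{H^1}^2+\|L_tw\|_{L^2}^2.\label{rough}
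\end{gather}
\end{lem}

\begin{proof}
For \eqref{ell}, expand $(L_tw)^2$ and integrate the cross term by parts. Let $B$ be the right side of \eqref{rough}. The identity
\begin{equation}\label{hyp}
(tw_x^2-xw^2)_x=-w^2-2w_xL_tw
\end{equation}
gives $|tw_x^2-xw^2|\lesssim B$, which is \eqref{rough} for $x\le0$. For $x>0$ we also use that $tw_x^2\le2\|w_x\|_{L^2}\|tw_{xx}\|_{L^2(0,\infty)}\lesssim B$, by \eqref{ell}.
\end{proof}

\begin{propn}\label{prop:energy}
If $\epsilon$ is small, then $\|u(t)\|_{H^1}\lesssim\epsilon$ for all $t$, and
\begin{equation}\label{gronwall}
\|v(t)\|_{L^2}\le\|v(s)\|_{L^2}\exp\Big(3\int_s^t\|uu_x\|_{L^\infty}\,d\tau\Big),\qquad s\le t.
\end{equation}
For $0<t\le1$ we have
\begin{equation}\label{short}
\|v\|_{L^2}\le2\epsilon,\qquad tu_x^2+\langle x\rangle u^2\lesssim\epsilon^2.
\end{equation}
\end{propn}

\begin{proof}
The $H^1$ bound follows from the conservation of $\int u^2$ and $\int u_x^2+\frac32\sigma u^4$, since $\|u\|_{L^4}^4\lesssim\|u\|_{L^2}^3\|u_x\|_{L^2}$. From \eqref{veq} we get $\partial_t\|v\|_{L^2}^2=-6\sigma\int uu_xv^2$, and hence \eqref{gronwall}.

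As long as $t\le1$ and $\|v\|_{L^2}\le2\epsilon$, we have $\|L_tu\|_{L^2}\lesssim\epsilon$, so \eqref{rough} gives the second bound in \eqref{short}. Thus $\|uu_x\|_{L^\infty}\lesssim\epsilon^2t^{-\frac12}$, and \eqref{gronwall} gives $\|v\|_{L^2}\le\epsilon e^{O(\epsilon^2)}<2\epsilon$. By continuity this persists up to $t=1$.
\end{proof}

\subsection{Initial bounds}

For a real function $w(y)$ we define the amplitude
\[
a_w=-i\pi(\bar Aw'-\bar A'w).
\]
By \eqref{airy1},
\begin{equation}\label{vop}
w=\Re(a_wA),\qquad w'=\Re(a_wA'),\qquad a_w'=i\pi\bar A\,L_1w.
\end{equation}
In view of \eqref{airy2},
\begin{equation}\label{equiv}
|a_w|\sim\langle y\rangle^{\frac14}|w|+\langle y\rangle^{-\frac14}|w'|\qquad(y\le1).
\end{equation}
To the right of the oscillatory region, $w$ is controlled by $L_1w$ and a single average of its amplitude.

\begin{lem}\label{lem:right}
Let $w\in\Sch$ be real and $m=|[a_w]_1|+\|L_1w\|_{L^2(-2,\infty)}$. Then
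\[
\|yw\|_{L^2(0,\infty)}+\sup_{y\ge-2}\big(\langle y\rangle^{\frac34}|w|+\langle y\rangle^{\frac14}|w'|\big)\lesssim m.
\]
\end{lem}

\begin{proof}
By \eqref{vop}, $a_w$ varies by $O(m)$ on $[-2,1]\supset J_1$. Hence $|w|+|w'|\lesssim|a_w|\lesssim m$ there. Now \eqref{ell} bounds $yw$, $y^{\frac12}w'$ and $w''$ in $L^2(0,\infty)$ by $O(m)$. For $y\ge1$ it follows that
\[
w^2\le2\int_y^\infty|ww'|\lesssim m^2y^{-\frac32},\qquad (w')^2\le2\int_y^\infty|w'w''|\lesssim m^2y^{-\frac12}.\qedhere
\]
\end{proof}

\subsection{The averaged amplitude}

In this subsection we also allow $\sigma=0$. Set
\[
a(t,\cdot)=a_{U(t)},\qquad \gamma(t,\eta)=[a(t,\cdot)]_\eta.
\]
By \eqref{system}, \eqref{vop} and $\bar A''=y\bar A$,
\begin{gather}
a_y=i\pi\bar A(V-3\sigma U^3),\label{ay}\\
3ta_t=-i\pi(\bar AV_{yy}-\bar A'V_y)=-i\pi(D+2y\bar AV),\qquad D:=(\bar AV)_{yy}-3(\bar A'V)_y.\label{at}
\end{gather}
The large term $y\bar AV$ cancels when we differentiate along a ray:
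\begin{equation}\label{aray}
3ta_t+2ya_y=-6i\pi\sigma y\bar AU^3-i\pi D.
\end{equation}

\begin{lem}\label{lem:key}
Fix $t>0$. If $\sigma\ne0$, suppose that $|a(t,y)|\le K\le1$ for $y\le0$. If $\sigma=0$, put $K=0$. Let
\[
R(t,\eta)=V^*(t,\eta)+K^3\eta^{-\frac32}.
\]
Then for $\eta\ge1$,
\begin{align}
\sup_{y\in J_\eta}|a(t,y)-\gamma(t,\eta)|&\lesssim R,\label{k1}\\
|t\gamma_t|&\lesssim\eta^{\frac32}V^*,\label{k2}\\
\big|3t\gamma_t+\eta\gamma_\eta-3i\kappa|\gamma|^2\gamma\big|&\lesssim R.\label{k3}
\end{align}
\end{lem}

\begin{proof}
On $J_\eta$ we have $|A|\lesssim\eta^{-\frac12}$, $|A'|\lesssim\eta^{\frac12}$ and $|\sigma U|\lesssim K\eta^{-\frac12}$. So \eqref{ay} gives
\[
\int_{J_\eta}|a_y|\,dy\lesssim R,
\]
which implies \eqref{k1}. By \eqref{ibp} we have $|[D]_\eta|\lesssim V^*$ and $|[y\bar AV]_\eta|\lesssim\eta^{\frac32}V^*$, so \eqref{at} implies \eqref{k2}.

For $y=-\eta^2+\eta^{\frac12}z$ we have $\eta\,\partial y/\partial\eta=2y-\frac32\eta^{\frac12}z$. Therefore
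\[
\eta\gamma_\eta=[2ya_y]_\eta+O\Big(\int_{J_\eta}|a_y|\,dy\Big),
\]
and averaging \eqref{aray} gives
\[
3t\gamma_t+\eta\gamma_\eta=6i\pi\sigma\big[|y|\bar AU^3\big]_\eta+O(R).
\]
This proves \eqref{k3} if $\sigma=0$. Otherwise $|\gamma|\le K\le1$. We insert $U=\Re(aA)$, replace $a$ by $\gamma$ using \eqref{k1}, and apply \eqref{airy3}. On $J_\eta$ this yields
\begin{align*}
|y|\bar AU^3&=\pi^{-2}e^{-i\phi}\big(\Re(\gamma e^{i\phi})\big)^3+O(K^2R+K^3\eta^{-3})\\
&=\frac1{8\pi^2}\Big(3|\gamma|^2\gamma+\gamma^3e^{2i\phi}+3|\gamma|^2\bar\gamma e^{-2i\phi}+\bar\gamma^3e^{-4i\phi}\Big)+O(R).
\end{align*}
Since $\partial_z\phi=\eta^{\frac12}|y|^{\frac12}\sim\eta^{\frac32}$ is monotone, one integration by parts gives $[e^{ik\phi}]_\eta=O(\eta^{-\frac32})$ for $k=2,-2,-4$. The last three terms in the bracket thus contribute $O(R)$. The first contributes $\frac{9i\sigma}{4\pi}|\gamma|^2\gamma=3i\kappa|\gamma|^2\gamma$.
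\end{proof}

\subsection{Global decay}

The quantity
\[
N(t)=\sup_y\big(\langle y\rangle^{\frac14}|U|+\langle y\rangle^{-\frac14}|U_y|\big)
\]
is continuous in $t$, and $N(1)\lesssim\epsilon$ by \eqref{short}. Let $M\ge1$ be a large constant, and assume that $N\le M\epsilon$ on $[1,T]$. We show that $N\lesssim\epsilon$ on $[1,T]$, with a constant independent of $M$ and $T$.

By \eqref{equiv} we may take $K\sim M\epsilon$ in Lemma \ref{lem:key}. We choose $\epsilon$ so small that $K^3\le\epsilon\le1$ and
\[
\delta:=3M^2\epsilon^2\le\tfrac1{200}.
\]
Since $\|uu_x\|_{L^\infty}\le M^2\epsilon^2t^{-1}$, Proposition \ref{prop:energy} gives $\|v\|_{L^2_x}\le2\epsilon t^\delta$. Also $\|U^3\|_{L^2}\lesssim K^3$. Using \eqref{system} and \eqref{Y}, we obtain
\begin{equation}\label{bounds}
\|V\|_{L^2_y}\le2\epsilon t^{\delta-\frac16},\qquad \|L_1U\|_{L^2_y}\lesssim\epsilon,\qquad \|R(t,\cdot)\|_Y\lesssim\epsilon.
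\end{equation}

We first bound $\gamma$ on the boundary of the region $\{t\ge1,\ \eta\ge1\}$. By \eqref{short} and \eqref{equiv}, $|\gamma(1,\eta)|\lesssim\epsilon\eta^{-\frac12}$. By \eqref{k2},
\begin{equation}\label{edge}
|\gamma(s,1)-\gamma(t,1)|\lesssim\int_t^s\|V(\tau)\|_{L^2}\frac{d\tau}\tau\lesssim\epsilon t^{\delta-\frac16},\qquad 1\le t\le s\le T,
\end{equation}
and so $|\gamma(t,1)|\lesssim\epsilon$.

The ray $\eta=t^{\frac13}\xi$ enters this region at $\eta_0=\max\{1,\xi\}$. Along it, $\eta\frac{d}{d\eta}=3t\partial_t+\eta\partial_\eta$ and $R\lesssim\epsilon\eta^{-\frac14}$. So \eqref{k3} and the first part of \eqref{ode} give
\begin{equation}\label{gammabound}
|\gamma(t,t^{\frac13}\xi)|\lesssim\epsilon\eta_0^{-\frac12}+\epsilon\int_{\eta_0}^\infty\eta^{-\frac54}\,d\eta\lesssim\epsilon\langle\xi\rangle^{-\frac14}.
\end{equation}
By \eqref{k1}, $|a|\lesssim\epsilon$ for $y\le-1$. For $y\ge-1$ we apply Lemma \ref{lem:right} to $U$, with $m\lesssim\epsilon$. Together with \eqref{equiv}, these bounds give $N\lesssim\epsilon$, as claimed.

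We now fix $M$ large. By continuity, all of the above estimates hold for every $t\ge1$. This proves \eqref{decay}, and Lemma \ref{lem:right} for $U$ gives \eqref{right}. We set $C=96M^2$, so that $C\epsilon^2=32\delta<\frac16$.

\subsection{Asymptotic behavior}

The next lemma again allows $\sigma=0$.

\begin{lem}\label{lem:rays}
Suppose that for all $t\ge t_0$ the hypothesis of Lemma \ref{lem:key} holds and $\|R(t,\cdot)\|_Y\lesssim\epsilon$. Then there is a function $W$ on $(0,\infty)$ such that, with $\xi=t^{-\frac13}\eta$,
\begin{equation}\label{gammaW}
\big\|\gamma(t,\eta)-W(\xi)e^{i\kappa|W(\xi)|^2\log\eta^3}\big\|_Y\lesssim\epsilon,\qquad t\ge t_0.
\end{equation}
The same holds with $a(t,-\eta^2)$ in place of $\gamma(t,\eta)$.
\end{lem}

\begin{proof}
Fix $t\ge t_0$ and $\eta\ge1$. For $\lambda\ge1$ let $\Gamma(\lambda)=\gamma(\lambda^3t,\lambda\eta)$ and $G=\Gamma e^{-i\kappa|\Gamma|^2\log\lambda^3}$. Since $|\kappa||\Gamma|^2\le1$, \eqref{k3} and \eqref{ode} give
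\[
\int_1^\infty|G'|\,d\lambda\lesssim\int_1^\infty(1+\log\lambda)R(\lambda^3t,\lambda\eta)\frac{d\lambda}\lambda.
\]
By \eqref{Y} and Minkowski's inequality, the right side is $O(\epsilon)$ in $Y$. In particular $G$ and $|\Gamma|=|G|$ converge as $\lambda\to\infty$, so the limit
\[
W(\xi)=\lim_{\lambda\to\infty}\Gamma e^{-i\kappa|\Gamma|^2\log(\lambda\eta)^3}
\]
exists. It depends only on the ray, that is, on $\xi$. Since $G(1)=\gamma(t,\eta)$ and $G(\infty)=We^{i\kappa|W|^2\log\eta^3}$, we obtain \eqref{gammaW}. The last assertion follows from \eqref{k1}.
\end{proof}

\emph{A. The oscillatory region.} By \eqref{bounds} the lemma applies to $u$ with $t_0=1$, and $|W|\lesssim\epsilon$ by \eqref{gammabound}. We extend $W$ by $W(-\xi)=\overline{W(\xi)}$. Put
\[
f(\eta)=\eta^{\frac12}U(t,-\eta^2)-\pi^{-\frac12}\Re\Big(e^{i\phi+i\kappa|W(\xi)|^2\log\eta^3}W(\xi)\Big).
\]
From $U=\Re(aA)$, \eqref{airy3} and the lemma, $\|f\|_Y\lesssim\epsilon$. For $0<\eta\le1$ we simply have $|f|\lesssim\epsilon$. As $f=t^{\frac13}|y|^{\frac14}\err_x$ and $|dx|=2t^{\frac13}\eta\,d\eta$, this is \eqref{osc}.

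Suppose that $W_1$ and $W_2$ both satisfy \eqref{Wbound} and \eqref{osc}. Fix $\xi>0$, and let $d(t)$ be the difference of the two functions $W_j(\xi)e^{i\kappa|W_j(\xi)|^2\log(t\xi^3)}$. Then $d'=O(t^{-1})$ and $\Re(e^{i\phi}d)\to0$, where $\phi=\frac\pi4-\frac23t\xi^3$. Comparing the times $t$ and $t+\frac{3\pi}{4\xi^3}$ shows that $d\to0$. Hence $|W_1(\xi)|=|W_2(\xi)|$, and then $W_1(\xi)=W_2(\xi)$.

\medskip
\emph{B. The frequency region.} Fix $t\ge1$. Let $\tilde u(s)=S(s-t)u(t)$, which solves \eqref{mKdV} with $\sigma=0$, and mark the associated quantities with a tilde. The norm $\|L_s\tilde u(s)\|_{L^2}$ is constant, so $\|\tilde V(s)\|_{L^2}\le\|L_1U(t)\|_{L^2}\lesssim\epsilon$ for $s\ge t$. Also $\tilde\gamma(t,\cdot)=\gamma(t,\cdot)$. Lemma \ref{lem:rays} with $\kappa=0$ and $t_0=t$ therefore gives a function $\tilde W$ with
\[
\|\gamma(t,\eta)-\tilde W(\xi)\|_Y\lesssim\epsilon.
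\]
For each fixed $\xi>0$, the lemma and \eqref{airy3} also give
\[
\tilde u(s,-s\xi^2)=(\pi s\xi)^{-\frac12}\big(\Re(e^{i\phi}\tilde W(\xi))+o(1)\big),\qquad s\to\infty,
\]
where $\phi=\frac\pi4-\frac23s\xi^3$. On the other hand,
\[
\tilde u(s,-s\xi^2)=\frac1{2\pi}\int e^{is(\frac13\zeta^3-\xi^2\zeta)}F(\zeta)\,d\zeta,\qquad F(\zeta)=e^{-\frac13it\zeta^3}\hat u(t,\zeta)\in\Sch.
\]
Stationary phase at $\zeta=\pm\xi$ gives the same asymptotic formula with $F$ in place of $\tilde W$. Thus $\tilde W=F$. Combined with \eqref{gammaW}, this proves \eqref{freq} on $\{\eta\ge1\}$.

Since $F(0)=\int u_0$ and $\|F'\|_{L^2}\sim\|L_tu\|_{L^2}=t^{\frac16}\|L_1U\|_{L^2}$, we have
\begin{equation}\label{low}
\Big|e^{-\frac13it\xi^3}\hat u(t,\xi)-\int u_0\Big|\lesssim|\eta|^{\frac12}\|L_1U(t)\|_{L^2}.
\end{equation}
So $|\err_\xi|\lesssim\epsilon$ for $0<\eta\le1$, which completes the proof of \eqref{freq}.

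\medskip
\emph{C. Regularity of $W$.} By \eqref{freq}, $|W(\xi)|=\lim_{t\to\infty}|\hat u(t,\xi)|$. Fatou's lemma and the $H^1$ bound for $u$ give $\|\langle\xi\rangle W\|_{L^2}\lesssim\epsilon$.

Let $b(t,\eta)=\gamma e^{-i\kappa|\gamma|^2\log\eta^3}$. The map $\gamma\mapsto b$ has Lipschitz constant $O(1+\log\eta)=O(\eta^{\frac12})$ on the unit disc, so \eqref{gammaW} gives
\begin{equation}\label{b1}
\|b(t,\eta)-W(t^{-\frac13}\eta)\|_{L^2_\eta(1,\infty)}\lesssim\epsilon.
\end{equation}
By \eqref{k2} and \eqref{k3}, $\eta\gamma_\eta=3i\kappa|\gamma|^2\gamma+O(\eta^{\frac32}V^*+\epsilon\eta^{-\frac32})$. By \eqref{gammabound}, $1+|\gamma|^2\log\eta\lesssim1+\epsilon^2\log t\le t^\delta$. Hence \eqref{ode} gives $|b_\eta|\lesssim t^\delta(\eta^{\frac12}V^*+\epsilon\eta^{-\frac52})$, and then \eqref{Y} and \eqref{bounds} give
\begin{equation}\label{b2}
\|b_\eta\|_{L^2_\eta(t^{1/12},\infty)}\lesssim\epsilon t^{2\delta-\frac16}.
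\end{equation}

Let $g(\xi)=W(|\xi|)$ and $g_t(\xi)=b\big(t,\max\{t^{\frac13}|\xi|,t^{\frac1{12}}\}\big)$. We use \eqref{b1} and \eqref{b2} for $|\xi|\ge t^{-\frac14}$, and $|g|+|g_t|\lesssim\epsilon$ for $|\xi|\le t^{-\frac14}$. This gives
\[
\|g-g_t\|_{L^2}\lesssim\epsilon t^{-\frac18},\qquad \|g_t'\|_{L^2}\lesssim\epsilon t^{2\delta}.
\]
Taking $t=r^8$, we find that $I(r):=\int_{\langle k\rangle\le r}\langle k\rangle^2|\hat g(k)|^2\,dk\lesssim\epsilon^2r^{32\delta}$ for all $r\ge1$. By Fubini's theorem,
\[
\int\langle k\rangle^{2-64\delta}|\hat g(k)|^2\,dk=64\delta\int_1^\infty r^{-1-64\delta}I(r)\,dr\lesssim\epsilon^2.
\]
As $32\delta=C\epsilon^2$, this proves \eqref{Wbound}.

\medskip
\emph{D. The self-similar region.} For $s\ge t\ge1$ let $Z=U(s)-U(t)$ and $\mu=\epsilon t^{\delta-\frac16}+\epsilon^2\|Z\|_{L^\infty}$. By \eqref{system},
\[
|L_1Z|\lesssim|V(s)|+|V(t)|+\big(U(s)^2+U(t)^2\big)\|Z\|_{L^\infty}.
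\]
We have $U^2\lesssim\epsilon^2\langle y\rangle^{-\frac32}$ for $y\ge-2$, so $\|L_1Z\|_{L^2(-2,\infty)}\lesssim\mu$. By \eqref{edge}, $|[a_Z]_1|\lesssim\mu$. Lemma \ref{lem:right} now gives $|Z|+|Z_y|\lesssim\mu$ for $y\ge-2$.

For $y\le0$ we use \eqref{vop}, the Cauchy--Schwarz inequality and $U^2\lesssim\epsilon^2\langle y\rangle^{-\frac12}$ to get
\[
|a_Z(y)|\lesssim\mu+\int_y^0\langle z\rangle^{-\frac14}|L_1Z(z)|\,dz\lesssim\mu\langle y\rangle^{\frac14}.
\]
So $|Z|\lesssim\mu$ there as well. Absorbing the term $\epsilon^2\|Z\|_{L^\infty}$, we conclude that $\|Z\|_{L^\infty}\lesssim\epsilon t^{\delta-\frac16}$. Hence $U(t)$ has a uniform limit $Q$, with $|Q|\lesssim\epsilon\langle y\rangle^{-\frac14}$ and
\begin{equation}\label{uniform}
\|u-t^{-\frac13}Q(y)\|_{L^\infty(\R)}\lesssim\epsilon t^{\delta-\frac12}.
\end{equation}
(Estimates of this kind on the whole line are known; see \cite{CCV}.) Since $V\to0$ in $L^2$, \eqref{system} shows that $Q$ solves \eqref{PII}. The first bound in \eqref{selfsim} is weaker than \eqref{uniform}. The second follows because $|\Omega^0_\rho|^{\frac12}\lesssim t^{\frac16+\rho}\le t^{\frac29}$ and $\delta\le\frac23C\epsilon^2$.

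\subsection{General data}\label{sec:limit}

Let $u_0\in H^{1,1}$, and choose $u_0^n\in\Sch$ converging to $u_0$ in $H^{1,1}$, with $\|u_0^n\|_{H^{1,1}}\le\epsilon$. By Theorem \ref{thm:wp}, the solutions $u^n$ converge in $C([0,T];H^1)$, for every $T$, to a solution $u$. The functions $W^n(|\cdot|)$ are bounded in $H^{\frac34}$, and the $Q^n$ are uniformly bounded solutions of \eqref{PII}. After passing to a subsequence, both converge locally uniformly. All estimates in Theorem \ref{thm:main} pass to the limit by Fatou's lemma, and the proof that $W$ is unique is unchanged.

Next we check that $S(-t)u$ is continuous in $H^{1,1}$. By \eqref{vdef} it suffices to show that $v\in C([0,T];L^2)$. The $v^n$ are bounded in $L^\infty([0,T];L^2)$, so $v$ is bounded and weakly continuous in $L^2$. It solves $v_t+\frac13v_{xxx}=(\beta v)_x-\beta_xv$ with $\beta=3\sigma u^2$, and $\|\beta_x\|_{L^\infty}\lesssim\epsilon^2t^{-\frac12}$ by \eqref{short} and \eqref{decay}. For a standard mollifier $P_h$, Friedrichs' commutator estimate reads $\|[P_h,\beta]v_x\|_{L^2}\lesssim\|\beta_x\|_{L^\infty}\|v\|_{L^2}$. Applying the energy estimate to $P_hv$ and letting $h\to0$ gives
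\[
\big|\|v(t)\|_{L^2}^2-\|v(s)\|_{L^2}^2\big|\lesssim\int_s^t\|\beta_x\|_{L^\infty}\|v\|_{L^2}^2\,d\tau.
\]
Thus $\|v\|_{L^2}$ is continuous, and so $v$ is strongly continuous.

Finally, let $u_1,u_2$ be solutions with the same data and $S(-t)u_j\in C(\R;H^{1,1})$. By density \eqref{rough} applies to them, so $\|\partial_xu_j\|_{L^\infty}\lesssim_Tt^{-\frac12}$ on $(0,T]$. Their difference $w$ satisfies
\[
\partial_t\|w\|_{L^2}^2=\sigma\int(u_1^2+u_1u_2+u_2^2)_x\,w^2\,dx,
\]
so it vanishes by Gronwall's inequality. This completes the proof of Theorem \ref{thm:main}.\qed

\appendix

\section{The profile at the origin}\label{app}

This appendix is not used above. By \eqref{Wbound} the limit $W_0=W(0^+)$ exists, and $W(0^-)=\overline{W_0}$. So $W$ can belong to $H^s(\R)$ with $s>\frac12$ only if $W_0$ is real. A possible discontinuity at frequency zero is also allowed for in \cite{CCV}.

\begin{propn}
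In the setting of Theorem \ref{thm:main}:
\begin{enumerate}
\item[(i)] $\|W-i(\Im W_0)\sgn(\xi)e^{-|\xi|}\|_{H^{1-C\epsilon^2,1}(\R)}\lesssim\epsilon$.
\item[(ii)] If $\sigma=1$, $u_0\in\Sch$ and $\int u_0\ne0$, then $\Im W_0\ne0$.
\end{enumerate}
\end{propn}

\begin{proof}
(i) Let $s=1-C\epsilon^2$. The real part of $W$ is even, so it is controlled by \eqref{Wbound}. The remaining part is $ih\sgn\xi$, where $h=\Im W(|\xi|)-(\Im W_0)e^{-|\xi|}$ satisfies $\|h\|_{H^{s,1}}\lesssim\epsilon$ and $h(0)=0$. Hence $(h\sgn\xi)'=h'\sgn\xi$. Multiplication by $\sgn\xi$ is bounded on $H^r$, uniformly for $|r|\le\frac14$ \cite{Str}. Taking $r=s-1$ proves (i).

(ii) We first show that $Q\ne0$. If $Q=0$, then $U(t)\to0$ uniformly, and $\|U^3\|_{L^2}\to0$ by dominated convergence. So $\|L_1U\|_{L^2}\to0$, and \eqref{low} gives $\hat U(t,\eta)\to e^{\frac13i\eta^3}\int u_0$ locally uniformly. This is impossible, since $\hat U(t)\to0$ as a distribution.

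Letting $t\to\infty$ in \eqref{osc} with $y<0$ fixed gives
\[
Q(y)=\pi^{-\frac12}|y|^{-\frac14}\Re\Big(e^{i\phi+i\kappa|W_0|^2\log|y|^{3/2}}W_0\Big)+O(|y|^{-\frac38}).
\]
We compare this with the Ablowitz--Segur connection formula (see \cite{DZ95} and \cite[\S32.11(ii)]{DLMF}). It states that if $w\ne0$ is a bounded real solution of $w''=yw+2w^3$ on $\R$ that tends to $0$ at $+\infty$, then for some $\nu>0$,
\[
w=\pm(2\nu)^{\frac12}|y|^{-\frac14}\cos\big(\phi+\nu\log|y|^{\frac32}+\theta\big)+o(|y|^{-\frac14}),\qquad y\to-\infty,
\]
where $\theta=3\nu\log2+\arg\Gamma(1-i\nu)$ and $\Gamma$ is Euler's function. Applied to $w=\sqrt{3/2}\,Q$, this gives $\nu=\kappa|W_0|^2$ and $\arg W_0\equiv\theta\pmod\pi$. Now $0<\nu\lesssim\epsilon^2$ and $\theta=(3\log2+\gamma_E)\nu+O(\nu^3)$, where $\gamma_E>0$ is Euler's constant. So $0<\theta<\pi$, and $W_0$ is not real.
\end{proof}

\begin{thebibliography}{99}

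\bibitem{CL} G.~Chen and J.~Liu, \emph{Long-time asymptotics of the modified KdV equation in weighted Sobolev spaces}, arXiv:1903.03855.

\bibitem{CCV} S.~Correia, R.~C\^ote and L.~Vega, \emph{Self-similar dynamics for the modified Korteweg--de Vries equation}, Int. Math. Res. Not. (2021); arXiv:1904.04524.

\bibitem{DZ93} P.~Deift and X.~Zhou, \emph{A steepest descent method for oscillatory Riemann--Hilbert problems. Asymptotics for the MKdV equation}, Ann. of Math. 137 (1993), 295--368.

\bibitem{DZ95} P.~Deift and X.~Zhou, \emph{Asymptotics for the Painlev\'e II equation}, Comm. Pure Appl. Math. 48 (1995), 277--337.

\bibitem{GPR} P.~Germain, F.~Pusateri and F.~Rousset, \emph{Asymptotic stability of solitons for mKdV}, Adv. Math. 299 (2016), 272--330.

\bibitem{HG} B.~Harrop-Griffiths, \emph{Long time behavior of solutions to the mKdV}, Comm. Partial Differential Equations 41 (2016), 282--317; arXiv:1407.1406.

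\bibitem{HN98} N.~Hayashi and P.~I.~Naumkin, \emph{Large time asymptotics of solutions to the generalized Korteweg--de Vries equation}, J. Funct. Anal. 159 (1998), 110--136.

\bibitem{HN99} N.~Hayashi and P.~I.~Naumkin, \emph{Large time behavior of solutions for the modified Korteweg--de Vries equation}, Internat. Math. Res. Notices (1999), 395--418.

\bibitem{HN01} N.~Hayashi and P.~I.~Naumkin, \emph{On the modified Korteweg--de Vries equation}, Math. Phys. Anal. Geom. 4 (2001), 197--227.

\bibitem{HN16} N.~Hayashi and P.~I.~Naumkin, \emph{Factorization technique for the modified Korteweg--de Vries equation}, SUT J. Math. 52 (2016), 49--95.

\bibitem{HNs} N.~Hayashi and P.~I.~Naumkin, \emph{A simplified approach to obtaining a sharp asymptotics to the modified Korteweg--de Vries equation for large time}, as cited in \cite{Seg}.

\bibitem{IKT} M.~Ifrim, H.~Koch and D.~Tataru, \emph{Dispersive decay of small data solutions for the KdV equation}, arXiv:1901.05934.

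\bibitem{IT} M.~Ifrim and D.~Tataru, \emph{Global bounds for the cubic nonlinear Schr\"odinger equation (NLS) in one space dimension}, Nonlinearity 28 (2015), 2661--2675.

\bibitem{Kato} T.~Kato, \emph{On the Cauchy problem for the (generalized) Korteweg--de Vries equation}, Adv. Math. Suppl. Stud. 8, Academic Press, 1983, 93--128.

\bibitem{KPV} C.~E.~Kenig, G.~Ponce and L.~Vega, \emph{Well-posedness and scattering results for the generalized Korteweg--de Vries equation via the contraction principle}, Comm. Pure Appl. Math. 46 (1993), 527--620.

\bibitem{LS} H.~Lindblad and A.~Soffer, \emph{Scattering and small data completeness for the critical nonlinear Schr\"odinger equation}, Nonlinearity 19 (2006), 345--353.

\bibitem{DLMF} F.~W.~J.~Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{Seg} J.~Segata, \emph{Remark on scattering for the generalized Korteweg--de Vries equation}, arXiv:2612.14452.

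\bibitem{Str} R.~S.~Strichartz, \emph{Multipliers on fractional Sobolev spaces}, J. Math. Mech. 16 (1967), 1031--1060.

\end{thebibliography}

\end{document}
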